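\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Fractal Weyl bound for the truncation of out-of-time-ordered correlators in a dissipative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Out-of-time-ordered correlators (OTOCs) of open quantum systems can be expanded in eigenmodes of the propagator. For the dissipative modified kicked rotator (DMKR), a few modes are known numerically to reproduce the OTOC. This leaves open how large the discarded part is, and how many modes are needed as the effective Planck constant $\hbar$ decreases. Here we prove bounds on both, for every kick strength and damping and with no basis cutoff. Let $d_L<2$ be the Lyapunov dimension of the classical global attractor, let $\nu>d_L/2$, and let $\hbar$ be small. At most $\hbar^{-\nu}$ eigenvalues lie outside any fixed disk, and they determine the OTOC at long times with an exponentially decaying error. A reduced propagator of rank at most $\hbar^{-\nu}$, which contains these modes, gives the OTOC to any prescribed power of $\hbar$ at all times beyond $O(\ln\hbar^{-1})$, whatever the spectral gap. At a tangent bifurcation the rank exponent cannot be smaller than $1/2$, so the bound becomes sharp there for strong damping.
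\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The out-of-time-ordered correlator (OTOC) goes back to the quasiclassical theory of superconductors \cite{larkin} and is now a standard probe of quantum chaos and scrambling \cite{mss}. For an operator $A$, an evolving operator $B(t)$ and a state $\rho_o$, it reads
\begin{equation}
C(t)=\Tr\big(\rho_o\,[A,B(t)]\,[A,B(t)]^\dagger\big).
\label{eq:otoc}
\end{equation}
In closed chaotic maps its early growth reflects the Lyapunov exponent, and its approach to saturation reflects the Ruelle-Pollicott resonances \cite{garciamata,brucks}.

With dissipation the OTOC decays instead. Bergamasco, Carlo and Rivas studied this decay in the dissipative modified kicked rotator (DMKR) \cite{bcr23,bcr25}. In Ref.~\cite{bcr25} they found numerically that the leading decaying mode governs long times, and that about ten modes suffice for $5<t<20$. Their criterion compares terms built from the $100$ leading eigenvalues, at one value of the effective Planck constant $\hbar$. It does not control the remaining terms, whose coefficients can be very large for a non-normal propagator \cite{mori}. Nor does it say how the number of modes depends on $\hbar$. In a related model, the number of contributing modes is seen to grow toward the classical limit \cite{corps}.

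Counting such modes is a Weyl-law problem. A fractal upper bound is known for hyperbolic quantum maps opened by escape \cite{nsz}. For maps with friction the evidence is numerical. Ermann and Shepelyansky found that a classical Ulam matrix with $N$ cells has about $N^{d/2}$ long-lived eigenvalues, where $d$ is the dimension of the attractor \cite{ermann}. For quantum contractive maps, Carlo, Rivas and Spina found power laws that a count of Planck cells did not explain \cite{crs,src}. Rigorous semiclassical work on Lindblad equations compares them with Fokker-Planck equations, for regular jump functions \cite{hrr,gz}. The recent reduced models of Ref.~\cite{llr} take a bounded number of slow modes as a hypothesis, and their error bound grows linearly in time.

In this work we prove a truncation theorem for the DMKR. We show that the number of modes needed is bounded by a power of $1/\hbar$ set by the dimension of the classical attractor, and we bound the whole discarded part of the OTOC. No hyperbolicity, spectral gap or conditioning of eigenvectors is assumed, so regular, chaotic and mixed regimes are all covered. To our knowledge this is the first proof of a fractal Weyl upper bound for a quantum map with Lindblad friction. We also show that no fixed number of modes can describe the propagator for all parameters.

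Section~\ref{sec:system} defines the model, and Sec.~\ref{sec:otoc} sets up the spectral decomposition without a basis cutoff. Section~\ref{sec:results} states and discusses the theorems, and Sec.~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{\label{sec:system}System}

The rotator is kicked by the potential
\begin{equation}
V(q)=\cos q+\tfrac a2\cos(2q+\phi),\qquad v=-V'.
\end{equation}
In terms of the scaled momentum $p$, the classical map $f$ on the cylinder is
\begin{equation}
\bar p=\gamma p+Kv(q),\qquad \bar q=q+\bar p,
\label{eq:map}
\end{equation}
with $K>0$ and $0<\gamma<1$. Thus $f(q,p)=f_0(q,\gamma p)$, where $f_0$ preserves area.

We use only that $V$ is a real trigonometric polynomial and that the zeros of $v$ are simple. For the value $a=1/2$ of Ref.~\cite{bcr25}, this holds whenever $\phi\notin\pi\mathbb Z$. Indeed, $v=v'=0$ gives $1=\frac14\sin^2(2q+\phi)+\cos^2(2q+\phi)$, and hence $\sin(2q+\phi)=\sin q=0$.

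The quantum rotator has momentum states $\ket n$, $n\in\mathbb Z$, with $\hat p=\hbar\hat n$ and $\hbar\equiv\hbar_{\rm eff}\le1$. Friction is generated by the Lindblad operators \cite{dittrich,bcr25}
\begin{equation}
M_\pm=\sqrt{\kappa}\sum_{n\ge0}\sqrt{n+1}\,\ket{\pm n}\bra{\pm(n+1)},
\end{equation}
where $\kappa=\ln(1/\gamma)$. Each is amplitude damping on one half of the momentum ladder. Over one period they give the channel $\mathcal D(\sigma)=\Tr_e(J\sigma J^\dagger)$, where the environment $e$ is a second copy of the ladder and, for $n\ge0$,
\begin{equation}
\begin{gathered}
J\ket{\pm n}=\sum_{j+l=n}\beta(j,l)\,\ket{\pm j}\otimes\ket{\pm l}_e,\\
\beta(j,l)=\Big[\tbinom{j+l}{l}\gamma^j(1-\gamma)^l\Big]^{1/2},\quad j,l\ge0 .
\end{gathered}
\label{eq:J}
\end{equation}
The one-period propagator is
\begin{equation}
\Lambda(\sigma)=U\mathcal D(\sigma)U^\dagger,\quad
U=e^{-i\hat p^2/2\hbar}e^{-iKV(\hat q)/\hbar}.
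\label{eq:Lambda}
\end{equation}
Damping, kick and rotation act in succession, exactly as in Eq.~\eqref{eq:map}. We do not treat the variant in which damping and rotation are simultaneous.

One classical quantity enters the results. The strip $\mathcal S=\{|p|\le(K\max|v|+2)/(1-\gamma)\}$ is mapped into itself, and $\mathcal A=\bigcap_{t\ge0}f^t(\mathcal S)$ is the global attractor. Its largest expansion rate and its Lyapunov dimension \cite{douady} are
\begin{equation}
\chi=\lim_{t\to\infty}\frac1t\ln\max_{\mathcal A}\|Df^t\|,\qquad
d_L=1+\frac{\chi}{\chi+\kappa}.
\label{eq:dL}
\end{equation}
A zero of $v$ with $v'>0$ gives a saddle fixed point, so $\chi>0$ and $1<d_L<2$. Note that $\mathcal A$ contains all unstable periodic orbits, even when typical orbits end on a sink.

\section{\label{sec:otoc}Spectral decomposition of the OTOC}

On the infinite ladder, a state of very high momentum takes very long to relax. We therefore let $\Lambda$ act on the Banach space $\mathcal X$ of operators with finite norm
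\begin{equation}
\|\sigma\|_{\mathcal X}=\|\sigma W\|_1,\qquad W=e^{|\hat p|},
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Norms of superoperators refer to $\mathcal X$ unless stated otherwise. Let $\mathcal C$ be the basis cutoff that keeps the matrix elements with $|\hbar n|,|\hbar n'|\le p_c$.

\begin{lemma}\label{lem:compact}
There are $C_0,\theta>0$, independent of $\hbar$ and $p_c$, such that $\|\Lambda^t\|\le C_0$ for all $t\ge0$ and $\|\Lambda-\mathcal C\Lambda\|\le C_0e^{-\theta p_c}$.
\end{lemma}

The proof is in Appendix~\ref{ap:compact}. It follows that $\Lambda$ is compact. Its nonzero eigenvalues $\lambda_i$ are isolated, have finite multiplicity, and are the limits of those of the finite matrices $\mathcal C\Lambda\mathcal C$ as $p_c\to\infty$.

Let $A$ and $W^{-1}B$ be bounded. For a bounded superoperator $G$, define $G^\dagger B$ by $\Tr[(G^\dagger B)\sigma]=\Tr[B\,G\sigma]$, and put
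\begin{equation}
C[G]=\big\|\rho_o^{1/2}[A,G^\dagger B]\big\|_2^2 ,
\end{equation}
with the Hilbert-Schmidt norm. Then $C(t)=C[\Lambda^t]$. By duality, $\|W^{-1}G^\dagger B\|\le\|G\|\,\|W^{-1}B\|$. The triangle inequality therefore gives
\begin{equation}
\big|\sqrt{C[G_1]}-\sqrt{C[G_2]}\big|\le c_0\|G_1-G_2\|,
\label{eq:lip}
\end{equation}
where
\begin{equation*}
c_0=\|W^{-1}B\|\big(\|\rho_o^{1/2}AW\|_2+\|A\|\,\|\rho_o^{1/2}W\|_2\big).
\end{equation*}
Reference~\cite{bcr25} takes $A=e^{i\hat q}$, $B=\hat p$ and a coherent state $\rho_o$. For this choice $c_0$ is bounded uniformly in $\hbar$.

Let $\Pi_r$ be the spectral projector of $\Lambda$ on the eigenvalues with $|\lambda_i|>r$. If these have no Jordan blocks, then $\Pi_r^\dagger B=\sum_ib_iR_i$ with $\Lambda^\dagger R_i=\lambda_iR_i$, and
\begin{equation}
\begin{gathered}
C[\Lambda^t\Pi_r]=\sum_{|\lambda_i|,|\lambda_j|>r}(\lambda_i\lambda_j^*)^t\,b_ib_j^*\,d_{ij},\\
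d_{ij}=\Tr\big(\rho_o[A,R_i][A,R_j]^\dagger\big).
\end{gathered}
\label{eq:expansion}
\end{equation}
This is the truncated expansion of Ref.~\cite{bcr25}. Jordan blocks add polynomial factors in $t$, and they are allowed in all that follows.

\section{\label{sec:results}Results}

We keep $V$, $K$ and $\gamma$ fixed. The basic fact is that after a logarithmic time the propagator has low rank, to any order in $\hbar$.

\begin{theorem}\label{thm:rank}
Let $\nu>d_L/2$. There are integers $T=T(\hbar)=O(\ln\hbar^{-1})$ such that, for every $s>0$ and all sufficiently small $\hbar$, some superoperator $F$ satisfies
\begin{equation}
\rank F\le\hbar^{-\nu},\qquad\|\Lambda^T-F\|\le\hbar^s .
\end{equation}
\end{theorem}

The proof occupies Appendices~\ref{ap:classical}--\ref{ap:rank}. Friction confines the state to a region of area about $\hbar^{1-d_L/2}$, which holds $\hbar^{-d_L/2}$ Planck cells. It also destroys coherence between distant cells, so the rank grows like the number of cells and not like its square.

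This picture fails near $p=0$. There the noise in $q$ has size $\sqrt{\hbar/|p|}$ and spreads the state over many more cells. We compensate by combining the decoherence of two consecutive periods, which leaves fewer than one degree of freedom per cell.

Theorem~\ref{thm:rank} leads to our main result, proved in Appendix~\ref{ap:trunc}.

\begin{theorem}\label{thm:main}
Let $\nu>d_L/2$. There are integers $T=O(\ln\hbar^{-1})$ such that, for every $0<r<1$ and $s>0$ and all sufficiently small $\hbar$, the following holds for some $r'\in[r/2,r]$.

(a) $\Lambda$ has at most $\hbar^{-\nu}$ eigenvalues with $|\lambda_i|\ge r'$, counted with algebraic multiplicity.

(b) For all $t\ge0$,
\begin{equation}
\big|\sqrt{C(t)}-\sqrt{C[\Lambda^t\Pi_{r'}]}\big|\le c_0\exp(\hbar^{-\nu})\,r^t .
\label{eq:long}
\end{equation}

(c) There is a superoperator $G$ of rank at most $\hbar^{-\nu}$, equal to $\Lambda^T$ on the range of $\Pi_{r'}$, such that
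\begin{equation}
\big|\sqrt{C(jT+k)}-\sqrt{C[\Lambda^kG^j]}\big|\le c_0\hbar^s
\label{eq:all}
\end{equation}
for all $j\ge1$ and $0\le k<T$. The same $G$ serves for all $A$, $B$ and $\rho_o$.
\end{theorem}

Part (b) describes long times. It bounds the sum of all terms omitted from Eq.~\eqref{eq:expansion}, and the right side is below $c_0r^{t/2}$ once $t\ge2\hbar^{-\nu}/\ln(1/r)$. Since $r$ is arbitrary, the remainder can be made to decay at any fixed rate without changing the exponent $\nu$.

Part (c) also covers intermediate times. The operator $B(jT+k)$ is replaced by $(G^\dagger)^jB(k)$, so the OTOC for $t\ge T$ is generated by a matrix of size at most $\hbar^{-\nu}$. Its spectrum contains the exact leading eigenvalues $\lambda_i^T$. Its other modes account for the transient and need not be eigenmodes of $\Lambda$. The error does not accumulate in time, even if the gap is exponentially small.

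The exponent can be bounded by hand. Tangent vectors obey
\begin{equation*}
\delta q_{t+1}=[1+\gamma+Kv'(q_t)]\,\delta q_t-\gamma\,\delta q_{t-1},
\end{equation*}
so $e^\chi\le1+2\gamma+K\max|v'|$, and $\max|v'|\le2$ for $a=1/2$. Reference~\cite{bcr25} uses $\gamma=0.2$ and $K=2.0$, $3.7$, $4.2$, $8.2$. For these values one may take
\begin{equation}
\nu=0.76,\quad0.79,\quad0.80,\quad0.83,
\end{equation}
respectively. A basis covering the attractor has $N\propto1/\hbar$ momentum states, and the propagator then has $N^2$ eigenvalues. For all parameters, the number of modes needed is eventually smaller than $N$ itself.

Finally, a power of $1/\hbar$ cannot be avoided (Appendix~\ref{ap:lower}).

\begin{theorem}\label{thm:lower}
Let $K=2\pi(1-\gamma)/\max|v|$, where a fixed point with $|p|=2\pi$ is born. There is $c_*>0$ with the following property. If $\nu<1/2$, $1\le T=O(\ln\hbar^{-1})$ and $\hbar$ is small, then $\|\Lambda^T-F\|\le c_*$ implies $\rank F>\hbar^{-\nu}$.
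\end{theorem}

Along this curve of parameters $\chi$ stays bounded as $\gamma\to0$, so $d_L/2\to1/2$. The exponents in Theorems~\ref{thm:rank} and \ref{thm:lower} therefore meet in the limit of strong damping.

These results are asymptotic. We have not computed the threshold in $\hbar$, so they do not certify the figure of ten modes at $\hbar=0.031$. Theorem~\ref{thm:lower} concerns the whole propagator, and a particular OTOC may need fewer modes. Also, part (a) of Theorem~\ref{thm:main} is only an upper bound. For the discontinuous baker map, which is not covered here, the fitted counts of Ref.~\cite{src} grow more slowly than $N^{d/2}$.

\section{\label{sec:conclusion}Conclusion}

We have turned the spectral truncation of the OTOC in the DMKR into a theorem. For every $\nu>d_L/2$ and small $\hbar$, at most $\hbar^{-\nu}$ modes are needed. At long times, exact eigenmodes suffice and the remainder decays exponentially. From logarithmic times on, a reduced propagator obeying the same rank bound is accurate to any prescribed power of $\hbar$, uniformly in time.

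Two questions remain. One is the optimal exponent at fixed damping, which at the bifurcation of Theorem~\ref{thm:lower} lies between $1/2$ and $d_L/2$. The other is whether a number of modes independent of $\hbar$ suffices when the classical dynamics is hyperbolic.

\appendix

\section{\label{ap:compact}Compactness of the propagator}

In the appendices, $C$ denotes constants independent of $\hbar$. From Eq.~\eqref{eq:J}, for real $\alpha,\alpha'$,
\begin{multline}
\big\|(e^{\alpha|\hat p|}\otimes e^{\alpha'|\hat p|})J\psi\big\|^2\\
=\sum_n|\psi_n|^2\big[\gamma e^{2\alpha\hbar}+(1-\gamma)e^{2\alpha'\hbar}\big]^{|n|}.
\label{eq:moment}
\end{multline}
Define $\theta>0$ by $\gamma e^{2\theta}+(1-\gamma)/e=1$. By convexity, $\gamma e^{2\theta\hbar}+(1-\gamma)e^{-\hbar}\le1$ for $0<\hbar\le1$. Hence Eq.~\eqref{eq:moment} is at most $\|\psi\|^2$ for $(\alpha,\alpha')=(\theta,-\frac12)$, and at most $\|W\psi\|^2$ for $(\alpha,\alpha')=(1+\theta,\frac12)$.

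Conjugating the kick by $e^{\alpha\hat p}$ gives $e^{-iKV(\hat q-i\alpha\hbar)/\hbar}$, which is bounded uniformly in $\hbar$. Using both signs of $\alpha$, we get $\|e^{\alpha|\hat p|}Ue^{-\alpha|\hat p|}\|\le C$ for fixed $\alpha\ge0$.

Take $\sigma=\ket\psi\bra{\psi'}$, and insert $e^{-|\hat p|/2}e^{|\hat p|/2}$ in the trace over the environment. The Cauchy-Schwarz inequality gives
\begin{equation}
\|W^\theta\Lambda(\sigma)W^{1+\theta}\|_1\le C\|\sigma W\|_1 .
\end{equation}
This extends to all $\sigma$ by the singular value decomposition of $\sigma W$. It implies the bound on $\Lambda-\mathcal C\Lambda$.

For $\rho\ge0$ the same estimates give $\Tr(W^{2+2\theta}\Lambda\rho)\le C\Tr(W^2\rho)$. Since $y\le y^{1+\theta}/2C+C'$ for $y\ge0$,
\begin{equation*}
\Tr(W^2\Lambda\rho)\le\tfrac12\Tr(W^2\rho)+C'\Tr\rho .
\end{equation*}
Iteration gives $\Tr(W^2\Lambda^t\rho)\le(1+2C')\Tr(W^2\rho)$. By Cauchy-Schwarz in the dilation of $\Lambda^t$, we obtain $\|\Lambda^t(\ket\psi\bra{\psi'})W\|_1\le C_0\|\psi\|\,\|W\psi'\|$. This proves Lemma~\ref{lem:compact}.

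\section{\label{ap:classical}Area reached by classical pseudo-orbits}

A $\xi$-orbit of length $m$ is a sequence $x_0,\dots,x_m$ with $|x_{k+1}-f(x_k)|\le\xi$. Distances are taken on the cylinder.

\begin{lemma}\label{lem:area}
For each $\varepsilon>0$ there is $C$ such that, for small $\xi$ and $m\ge C\ln(1/\xi)$, the endpoints of all $\xi$-orbits of length $m$ that start in $|p|\le1/\xi$ lie in a set of area at most $C\xi^{2-d_L-\varepsilon}$.
\end{lemma}

\begin{proof}
We follow the endpoint backward up to the time set by the contracting exponent, a time scale also used in Ref.~\cite{src}.

Fix $\varepsilon'>0$ and choose $j$ with $\max_{\mathcal A}\|Df^j\|<e^{(\chi+\varepsilon')j}$. A $2\times2$ matrix $X$ obeys $\|X^{-1}\|=\|X\|/|\det X|$, and $\det Df=\gamma$. So, for some $\zeta>0$,
\begin{equation*}
\|Df^{-j}\|\le L:=e^{(\chi+\kappa+\varepsilon')j}
\end{equation*}
on the $2\zeta$-neighborhood $\mathcal N$ of $\mathcal A$.

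The $\xi$-orbit enters $\mathcal S$ within $O(\ln\xi^{-1})$ steps and stays there. For some fixed $t_0$, the set $f^{t_0}(\mathcal S)$ is within $\zeta/2$ of $\mathcal A$. Over $t_0$ steps, a $\xi$-orbit deviates from a true orbit by $O(\xi)$. After $t_0$ further steps it therefore remains within $\zeta$ of $\mathcal A$.

Put $e_k=|f^{-kj}(x_m)-x_{m-kj}|$. While $e_k\le\zeta$, we have $e_{k+1}\le Le_k+C\xi$. Thus $e_k\le C\xi L^k\le\zeta$ up to a value of $k$ with $L^k\ge1/(C\xi)$. The lower bound on $m$ ensures that all the points used are within $\zeta$ of $\mathcal A$.

Hence $x_m\in f^{kj}(\mathcal N)$. This set has area
\begin{equation*}
C\gamma^{kj}\le C'\xi^{\kappa/(\chi+\kappa+\varepsilon')}.
\end{equation*}
Since $2-d_L=\kappa/(\chi+\kappa)$, a small $\varepsilon'$ gives the claim.
\end{proof}

\section{\label{ap:packets}Propagation and decoherence of wave packets}

Fix a large integer $I$ and a constant $s_c>0$, and set
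\begin{equation}
\delta=\hbar^{1/2},\quad \ell=\delta^{-1/(I+1)},\quad p_c=s_c\ln\hbar^{-1}.
\end{equation}
A quantity is \emph{negligible} if it is $O(\hbar^k)$ for every $k$, uniformly in the points and normalized vectors involved. A sum of polynomially many negligible terms is negligible. We write $X\lesssim Y$ for $X\le C\ell^{c}Y$, where the exponent $c$ does not depend on $I$.

We use a tight frame of the kind introduced in Ref.~\cite{dgm}. Take a smooth real function $h$ supported in $(-1,1)$, with $\sum_jh(y-j)^2=1$, and let $n_0=\lceil1/\delta\rceil$. For $x=(q,p)$ with $p\in\hbar\mathbb Z$, define
\begin{equation}
\langle n|x\rangle=(2n_0)^{-1/2}\,h\Big(\frac{n-p/\hbar}{n_0}\Big)e^{-inq}.
\end{equation}
This packet has norm at most $1$, and its momenta lie within $2\delta$ of $p$. On the lattice $\Gamma=\{(\pi k/n_0,\hbar n_0j)\}$, summing first over $k$ gives $\sum_{x\in\Gamma}\ket x\bra x=1$.

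Let $P_S=\sum_{x\in S\cap\Gamma}\ket x\bra x$, so that $0\le P_S\le1$. A vector $\Psi$ is \emph{concentrated on} $S$ if $\|P_{S^c}^{1/2}\Psi\|$ is negligible. When $\Psi$ has several tensor factors, this refers to the rotator unless we say otherwise.

A \emph{cutoff} is a real function $\omega(\hat p)$ with $|\omega|\le1$ and $|\omega^{(k)}|\le C_k\delta^{-k}$. For $x=(q,p)$, let $\mathcal B_\alpha(x)$ be the set of $(q',p')$ with
\begin{equation}
|p'-\alpha p|\le\ell\delta,\qquad
|q'-q|\le\frac{\ell\delta}{\sqrt{\min(1,|p|)}} ,
\label{eq:box}
\end{equation}
where the second condition is dropped if $|p|<4\delta$.

\begin{lemma}\label{lem:packets}
(a) For every $k$,
\begin{align*}
|\langle y|x\rangle|&\le C_k(1+|y-x|/\delta)^{-k},\\
|\bra yU\ket x|&\le C_k(1+|y-f_0(x)|/\delta)^{-k}.
\end{align*}
Now let $\omega,\omega'$ be cutoffs, and let $x,x'$ lie in $|p|\le2p_c$.

(b) $J\omega\ket x$ is concentrated on $\mathcal B_\gamma(x)$ in the rotator, and on $\mathcal B_{1-\gamma}(x)$ in the environment.

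(c) $\|\mathcal D(\omega\ket x\bra{x'}\omega')\|_1$ is negligible if $\mathcal B_{1-\gamma}(x)$ and $\mathcal B_{1-\gamma}(x')$ are disjoint.
\end{lemma}

\begin{proof}
Write $y=(q_y,p_y)$, and let $\Delta$ be the forward difference in $j$. Summation by parts gives, for $|\vartheta|\le\pi$,
\begin{equation}
\Big|\sum_j\mathsf a(j)e^{ij\vartheta}\Big|\le C_k|\vartheta|^{-k}\sum_j|\Delta^k\mathsf a(j)| .
\label{eq:sbp}
\end{equation}

(a) The matrix element of the free rotation vanishes unless $|p_y-p|<4\delta$. With $n=p/\hbar+j$, it has the form \eqref{eq:sbp} with $\vartheta=q_y-q-p$. Here $\mathsf a$ is $e^{-i\hbar j^2/2}/2n_0$ times two windows $h$, so $\sum_j|\Delta^k\mathsf a|\le C_k\delta^k$. The overlap $\langle y|x\rangle$ is treated in the same way.

The wave function of $\ket x$ at the angle $q+\delta z$ is $\delta^{-1/2}e^{ipz/\delta}H(z)$. By Eq.~\eqref{eq:sbp}, $H$ and each of its derivatives are bounded by $C_k(1+|z|)^{-k}$ on the period $|z|\le\pi/\delta$. Up to a phase, the matrix element of the kick is
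\begin{equation*}
\int dz\,H^*\Big(z+\frac{q-q_y}{\delta}\Big)H(z)\,e^{i\Theta(z)}\,e^{iz[p+Kv(q)-p_y]/\delta},
\end{equation*}
where $\Theta=-K[V(q+\delta z)-V(q)-\delta zV'(q)]/\hbar$. All derivatives of $\Theta$ are $O(1+|z|)$. The integrand is periodic, so integration by parts has no boundary terms. We obtain rapid decay in both $|q_y-q|/\delta$ and $|p_y-p-Kv(q)|/\delta$. Inserting the frame between kick and rotation proves (a).

(b) Hoeffding's inequality \cite{hoeffding} gives
\begin{equation}
\beta(j,l)^2\le e^{-2(j-\gamma n)^2/n},\qquad n=j+l\ge1.
\label{eq:hoeff}
\end{equation}
Terms with $|j-\gamma n|>\sqrt{\ell n}$ are therefore negligible. Since $\hbar n\le3p_c\ll\ell$, this gives the first condition in Eq.~\eqref{eq:box}.

For the second, let $p\ge4\delta$, the case $p\le-4\delta$ being symmetric. Then $n\ge p/2\hbar\gg\ell$. At fixed $l$ we have $\Delta\beta=\mu\beta$, with
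\begin{equation*}
\mu(j)=\sqrt{\gamma(j+l+1)/(j+1)}-1 .
\end{equation*}
Where $|j-\gamma n|\le2\sqrt{\ell n}$, one has $|\mu|\le C\sqrt{\ell/n}$ and $|\Delta^k\mu|\le C_kn^{-k}$ for $k\ge1$. The Leibniz rule and induction give $|\Delta^k\beta|\le C_k(\ell/n)^{k/2}$ there. Elsewhere the same bound follows from Eq.~\eqref{eq:hoeff}.

The amplitude $(\bra y\otimes\bra l)J\omega\ket x$ has the form \eqref{eq:sbp} with $\vartheta=q_y-q$. It is thus at most
\begin{equation*}
C_k\Big[\frac{\delta+\delta\sqrt{2\ell/p}}{|q_y-q|}\Big]^k .
\end{equation*}
This is $O(\ell^{-k/2})$ when the second condition fails. Only polynomially many $y\in\Gamma$ and $l$ contribute, which proves the claim for the rotator. The claim for the environment follows from the symmetry $j\leftrightarrow l$, $\gamma\leftrightarrow1-\gamma$.

(c) Insert $1=P_{S^c}+P_S$ in the trace over the environment, with $S=\mathcal B_{1-\gamma}(x)$. By (b), the first term is negligible on $J\omega\ket x$ and the second is negligible on $J\omega'\ket{x'}$.
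\end{proof}

Lemma~\ref{lem:packets} can be iterated. The contraction $Y=UJ\omega$ dilates one period preceded by a cutoff. Let $S\subset\{|p|\le2p_c\}$ and $\ell\delta\le w\le1$. Suppose that $|p|\ge w/2$ for every $x\in S\cap\Gamma$ with $\omega\ket x\ne0$. Let $S'$ be the $(C\ell\delta/\sqrt w)$-neighborhood of $f(S)$.

By (a) and (b), $\|P_{S'^c}^{1/2}YP_S\|$ is negligible. Writing $\Psi=P_S\Psi+P_{S^c}\Psi$, we get for $\|\Psi\|\le1$
\begin{equation}
\|P_{S'^c}^{1/2}Y\Psi\|\le\|P_{S^c}^{1/2}\Psi\|+\text{negligible}.
\label{eq:prop}
\end{equation}
The errors add, so Eq.~\eqref{eq:prop} may be applied $O(\ln\hbar^{-1})$ times, with a new environment in each period. Without the lower bound on $|p|$, the same argument still shows that momenta $|p|\le p_c$ are sent to $|p|\le\gamma p_c+C$.

\section{\label{ap:rank}Rank of the propagator}

We prove Theorem~\ref{thm:rank}. Until the last step, errors are measured in the norm induced by $\|\cdot\|_1$. Fix $\varepsilon>0$, and take $m=\lceil C\ln\hbar^{-1}\rceil$ with $C$ from Lemma~\ref{lem:area}. Call a map \emph{compressible} if it differs negligibly from a map of rank $\lesssim\delta^{-d_L-\varepsilon}$. A sum of $O(m)$ compressible maps is compressible.

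\subsection{Decomposition by distance from $p=0$}

For $1\le i\le I$, put
\begin{equation}
w_i=\ell^{-i},\qquad\xi_i=\delta/\sqrt{w_i}.
\end{equation}
Then $w_I=\ell\delta$ and $\delta\le\xi_i\le\delta^{1/2}$. Let $\omega_i$ be a fixed smooth function of $|p|/w_i$, with values in $[0,1]$, equal to $0$ for $|p|\le w_i$ and to $1$ for $|p|\ge2w_i$. Set $\omega_0=0$ and $\omega_{I+1}=1$, and define
\begin{equation}
\Lambda_i(\sigma)=\Lambda(\omega_i\sigma\omega_i),\qquad Z_i=\Lambda_i-\Lambda_{i-1}.
\end{equation}
Each $\Lambda_i$ is a contraction, $\Lambda_0=0$ and $\Lambda_{I+1}=\Lambda$. By the remark after Eq.~\eqref{eq:prop}, $\Lambda_i\mathcal C-\mathcal C\Lambda_i\mathcal C$ is negligible.

\begin{lemma}\label{lem:core}
For $1\le i\le I+1$ and $0\le j\le I+1$, the map $\Lambda_jZ_i\Lambda_i^m\mathcal C$ is compressible.
\end{lemma}

The next two subsections prove this lemma. The approximations will be linear in the input $\sigma$. It is therefore enough to bound their errors for $\sigma=\ket\psi\bra{\psi'}$, with unit vectors supported in $|p|\le p_c$.

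Up to a negligible error, $Z_i\Lambda_i^m\sigma$ is a sum of two terms $U\tau U^\dagger$, where
\begin{equation}
\tau=\mathcal D(\omega\sigma_m\omega'),\qquad\sigma_m=\mathcal C\Lambda_i^m\sigma .
\end{equation}
The pair $(\omega,\omega')$ is $(\omega_i-\omega_{i-1},\omega_i)$ or $(\omega_{i-1},\omega_i-\omega_{i-1})$. For $i\le I$, both cutoffs are supported in $|p|\ge w_i$. For $i\ge2$, one of them is supported in $|p|\le2w_{i-1}$. We must approximate
\begin{equation}
\Lambda_j(U\tau U^\dagger)=\sum_{x,x'\in\Gamma}\bra x\tau\ket{x'}\;\Lambda_j\big(U\ket x\bra{x'}U^\dagger\big).
\label{eq:pairs}
\end{equation}
The sum has polynomially many nonzero terms, and both factors are bounded by $1$.

\subsection{Decoherence over two periods}

Write $x=(q,p)$ and $f_0(x)=(\bar q,\bar p)$, and likewise for $x'$. Expand $\sigma_m$ in the frame and apply Lemma~\ref{lem:packets}(b,c). The first factor in Eq.~\eqref{eq:pairs} is negligible unless
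\begin{equation}
\begin{aligned}
|p-p'|&\lesssim\delta,\\
|q-q'|&\lesssim\xi_i&&\text{if }i\le I,\\
|p|&\le2w_{i-1}+C\ell\delta&&\text{if }i\ge2 .
\end{aligned}
\label{eq:first}
\end{equation}

Since the zeros of $v$ are simple, there is $c_1>0$ such that $|v'|\ge c_1$ wherever $|v|\le2c_1$. By Lemma~\ref{lem:packets}(a,c), the second factor is negligible unless
\begin{equation}
\begin{aligned}
|\bar p-\bar p'|&\lesssim\delta,\\
|\bar q-\bar q'|&\lesssim\delta&&\text{if }|\bar p|\ge Kc_1/2 .
\end{aligned}
\label{eq:second}
\end{equation}

Consider a pair that obeys both sets of conditions. Since $\bar p=p+Kv(q)$, it has $|v(q)-v(q')|\lesssim\delta$. If $i=1$, then $|q-q'|\lesssim\delta$, because $\xi_1\lesssim\delta$. If $i\ge2$, then $p\to0$ as $\hbar\to0$, and there are two cases.

If $|v(q)|\ge c_1$, then $|\bar p|\ge Kc_1/2$. Equation~\eqref{eq:second} and $q=\bar q-\bar p$ give $|q-q'|\lesssim\delta$.

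If $|v(q)|<c_1$, the bound on $v(q)-v(q')$ confines $q'$ to boundedly many intervals of length $\lesssim\delta$, one near each zero of $v$. For $i\le I$, Eq.~\eqref{eq:first} forces $|q-q'|\to0$, since $I$ is large. Then $q$ and $q'$ are near the same zero, and again $|q-q'|\lesssim\delta$.

For $i=I+1$, the strip $|p|\lesssim\delta$ contains $\lesssim1/\delta$ lattice points $x$, and each has $\lesssim1$ partners $x'$. Keeping only these pairs gives rank $\lesssim1/\delta$, which proves Lemma~\ref{lem:core} in this case. For $i\le I$, we have shown that only the terms $x'=x+u$ with $|u|\lesssim\delta$ matter. There are $\lesssim1$ such offsets $u\in\Gamma$.

\subsection{Sampling in the angle}

Let $i\le I$. By Eq.~\eqref{eq:J}, an element of $\tau$ in the momentum basis is a sum over $l$ of elements $(n,n')$ of $\omega\sigma_m\omega'$, weighted by two factors $\beta$ with the same $l$. By Eq.~\eqref{eq:hoeff}, a term is negligible unless
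\begin{equation*}
\big|l-(1-\gamma)|n|\big|\le\sqrt{\ell|n|},
\end{equation*}
and likewise for $n'$. As $|n|\ge w_i/\hbar\gg\ell$, this forces $l\ne0$, so $n$ and $n'$ have the same sign. It also gives $\big|\sqrt{|n|}-\sqrt{|n'|}\big|\le\sqrt\ell/(1-\gamma)$.

One of $|n|,|n'|$ is at most $\ell^2w_i/\hbar=\ell^2/\xi_i^2$. For $i=1$ this follows from $p_c\le\ell$. Hence $|n-n'|\le N_i:=\lceil\ell^2/\xi_i\rceil$. Damping preserves $n-n'$, so the elements of $\tau$ farther than $N_i$ from the diagonal are negligible.

For fixed $p$ and $u$, consider
\begin{equation}
g_{p,u}(q)=\bra x\tau\ket{x+u},\qquad x=(q,p).
\end{equation}
Up to a negligible error, this is a trigonometric polynomial in $q$ of degree $N_i$. Interpolation at the points $q_k=2\pi k/(2N_i+1)$ gives
\begin{equation}
g_{p,u}(q)=\sum_kg_{p,u}(q_k)\,\mathsf D(q-q_k)+\text{negligible},
\label{eq:sample}
\end{equation}
where $\mathsf D$ is the normalized Dirichlet kernel and $|\mathsf D|\le1$.

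Most samples are negligible. Let $S$ be the set of endpoints of $(C\ell\xi_i)$-orbits of length $m+1$ that start in $|p|\le p_c+2\delta$. This set does not depend on $\sigma$. By Eq.~\eqref{eq:prop} with $w=w_i$, the operator $U\tau U^\dagger$ differs negligibly from the partial trace of some $\ket\Psi\bra{\Psi'}$, with $\Psi$ concentrated on $S$. By Lemma~\ref{lem:packets}(a), $g_{p,u}(q_k)$ is negligible unless $f_0(q_k,p)$ is within $\ell\delta$ of $S$.

The remaining points $(q_k,p)$ are centers of disjoint rectangles with sides $2\pi/(2N_i+1)$ and $\hbar n_0$. Each has area at least $\xi_i\delta/(C\ell^2)$ and diameter at most $C\xi_i$. The Lipschitz, area-preserving map $f_0$ sends them into the set of endpoints of $(C'\ell\xi_i)$-orbits. By Lemma~\ref{lem:area}, their number is
\begin{equation}
\lesssim\frac{\xi_i^{\,2-d_L-\varepsilon}}{\xi_i\,\delta}\le\delta^{-d_L-\varepsilon},
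\end{equation}
where we used $\xi_i\ge\delta$ and $d_L\ge1$.

Substitute Eq.~\eqref{eq:sample} into Eq.~\eqref{eq:pairs} and keep only these samples. The result depends on $\sigma$ through $\lesssim\delta^{-d_L-\varepsilon}$ linear functionals. This completes the proof of Lemma~\ref{lem:core}.

\subsection{Summing the contributions}

Put $t_i=im+1$. We show by induction that $\Lambda\Lambda_i^{t_i}\mathcal C$ is compressible. For $i=0$ it vanishes. For $i\ge1$, telescoping gives
\begin{equation}
\Lambda_i^{t_i}=\Lambda_{i-1}^{t_{i-1}}\Lambda_i^m+\sum_{k=0}^{t_{i-1}-1}\Lambda_{i-1}^{t_{i-1}-1-k}Z_i\Lambda_i^m\Lambda_i^k .
\end{equation}
Multiply by $\Lambda$ on the left and by $\mathcal C$ on the right. A factor $\mathcal C$ can then be inserted between any two periods at negligible cost. The first term is compressible by the induction hypothesis. In each other term $Z_i$ is followed by $\Lambda_{i-1}$ or $\Lambda$, so Lemma~\ref{lem:core} applies.

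Taking $i=I+1$ and $T=t_{I+1}+2$, we find that $\Lambda^{T-1}\mathcal C$ differs negligibly from a map $F'$ of rank $\lesssim\delta^{-d_L-\varepsilon}$. For small $\varepsilon$ and large $I$, this rank is below $\hbar^{-\nu}$. The time $T$ does not depend on $s_c$.

To return to $\mathcal X$, set $F=\mathcal CF'\mathcal C\Lambda$. Then
\begin{align*}
\Lambda^T-F={}&(\Lambda-\mathcal C\Lambda)\Lambda^{T-1}+\mathcal C\Lambda^{T-1}(\Lambda-\mathcal C\Lambda)\\
&+\mathcal C(\Lambda^{T-1}\mathcal C-F')\mathcal C\Lambda .
\end{align*}
By Lemma~\ref{lem:compact}, the first two terms are $O(\hbar^{\theta s_c})$. The third is negligible, because $W\le\hbar^{-s_c}$ for $|p|\le p_c$. The choice $s_c=(s+1)/\theta$ proves Theorem~\ref{thm:rank}.

\section{\label{ap:trunc}Truncation of the spectral expansion}

We prove Theorem~\ref{thm:main}, and may assume $\nu<1$. The counting argument follows Ref.~\cite{dhhk}. Bounding a resolvent through a determinant is a standard step in resonance expansions \cite{tang}.

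Apply Theorem~\ref{thm:rank} with an exponent $\nu_1\in(d_L/2,\nu)$. This gives $\Phi:=\Lambda^T=F+E$, with
\begin{equation*}
\rank F\le M:=\hbar^{-\nu_1},\qquad\|E\|\le\eta:=\hbar^{s'} .
\end{equation*}
Put $R=2r^{-T}$, which is polynomially bounded in $1/\hbar$. Take $s'\ge s+3$ so large that $2eR\le\eta^{-1/2}$.

(a) For $|z|\le1/2\eta$, let $X(z)=zF(1-zE)^{-1}$. Then $\|X\|\le C|z|$ and
\begin{equation}
1-z\Phi=(1-X)(1-zE).
\label{eq:factor}
\end{equation}
Let $\mathsf A(z)$ be the restriction of $1-X$ to the range of $F$, and let $D(z)=\det\mathsf A(z)$. This function is holomorphic, with $D(0)=1$ and $|D(z)|\le(1+C|z|)^M$.

By the Weinstein-Aronszajn formula \cite{kato}, the order of a zero $z$ of $D$ is the algebraic multiplicity of the eigenvalue $1/z$ of $\Phi$. By Jensen's formula, the number of zeros in $|z|\le\eta^{-1/2}$ is at most
\begin{equation*}
\frac{M\ln(C/\eta)}{\ln(\eta^{-1/2}/2)}\le3M .
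\end{equation*}
This proves (a) for the radius $r'$ chosen next.

(b) We use the minimum modulus theorem \cite{levin} in the following form. If $D$ is holomorphic in $|z|\le2eR$ and $D(0)=1$, then
\begin{equation*}
\ln|D(z)|\ge-7\ln\max_{|z'|=2eR}|D(z')|
\end{equation*}
for $|z|\le R$, outside disks whose radii sum to at most $R/5$.

Some circle $|z|=R'$ with $R/2\le R'\le R$ avoids these disks. On it, $|D|\ge(CR)^{-7M}$. Set $r'=R'^{-1/T}\in[r/2,r]$ and $\Pi=\Pi_{r'}$.

The Cayley-Hamilton theorem gives $\|\mathsf A^{-1}\|\le2^n\|\mathsf A\|^{n-1}/|\det\mathsf A|$ in dimension $n$. Also $(1-X)^{-1}=1+\mathsf A^{-1}X$. By Eq.~\eqref{eq:factor}, $\|(1-z\Phi)^{-1}\|\le e^{CMT}$ on the circle. For $j\ge0$,
\begin{equation*}
\Phi^j(1-\Pi)=\frac1{2\pi i}\oint_{|z|=R'}\frac{(1-z\Phi)^{-1}}{z^{j+1}}\,dz ,
\end{equation*}
so $\|\Phi^j(1-\Pi)\|\le e^{CMT}r^{jT}$. Now write $t=jT+k$, and use $\|\Lambda^k\|\le C_0$ and $MT=o(\hbar^{-\nu})$. We find
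\begin{equation}
\|\Lambda^t(1-\Pi)\|\le\exp(\hbar^{-\nu})\,r^t .
\label{eq:tail}
\end{equation}
Together with Eq.~\eqref{eq:lip}, this is Eq.~\eqref{eq:long}.

(c) The range of $\Pi$ has dimension at most $3M$. The norm of $\Pi$ may be large, but by Auerbach's lemma some projection $Q$ onto the same range has $\|Q\|\le3M$. Define
\begin{equation}
G=F+EQ=\Phi-E(1-Q).
\end{equation}
Then $\rank G\le4M\le\hbar^{-\nu}$, and $G=\Phi$ on the range of $\Pi$.

Since $(1-Q)\Phi^k=(1-Q)\Phi^k(1-\Pi)$, Eq.~\eqref{eq:tail} gives
\begin{align*}
\Sigma&:=\sum_{k\ge0}\|(G-\Phi)\Phi^k\|\\
&\le\eta(1+3M)\sum_{k\ge0}\min\big(C_0,e^{\hbar^{-\nu}}r^{kT}\big)\le C\eta\hbar^{-2}.
\end{align*}
For small $\hbar$ we have $\Sigma\le1/2$. The identity
\begin{equation*}
G^j-\Phi^j=\sum_{k=0}^{j-1}G^{j-1-k}(G-\Phi)\Phi^k
\end{equation*}
then gives $\|G^j\|\le2C_0$ by induction on $j$. Hence $\|G^j-\Phi^j\|\le2C_0\Sigma$ for all $j$, and $\|\Lambda^kG^j-\Lambda^{jT+k}\|\le\hbar^s$. Equation~\eqref{eq:lip} yields Eq.~\eqref{eq:all}.

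\section{\label{ap:lower}Lower bound at a tangent bifurcation}

We prove Theorem~\ref{thm:lower}. Let $|v|$ be maximal at $q_*$, and let $p_*=2\pi\,\mathrm{sgn}\,v(q_*)$. Then $x_*=(q_*,p_*)$ is a fixed point of $f$ with $v'(q_*)=0$. The matrix $X=Df(x_*)$ has eigenvalues $1$ and $\gamma$, and it fixes the vector $(1,0)$. We use a norm in which $\|X\|=1$.

Let $\xi=C\ell\delta$ be the step error in Eq.~\eqref{eq:prop} for $\omega=1$ and $w=1$. In the ball of radius $c_2/T$ about $x_*$, we have $\|Df-X\|\le Cc_2/T$. For small $c_2$ and $\hbar$, every $\xi$-orbit that starts within $c_2/4T$ of $x_*$ therefore stays in this ball for $T$ steps. Two such orbits obey
\begin{equation*}
|x_T-x_T'-X^T(x_0-x_0')|\le Cc_2|x_0-x_0'|+CT\xi ,
\end{equation*}
where $X^T$ is the $T$th power of $X$.

Choose points $y_1,\dots,y_M$ within $c_2/8T$ of $x_*$, with a common momentum in $\hbar\mathbb Z$ and with angles spaced by $C_1T\xi$. Let $S_k$ be the set of endpoints of $\xi$-orbits of length $T$ that start within $\ell\delta$ of $y_k$. For small $c_2$ and large $C_1$, the last inequality shows that these sets are disjoint. We can take $M\ge1/(CT^2\xi)$, which exceeds $\hbar^{-\nu}$ if $I$ is large.

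Let $\rho_k$ be the normalized packet at $y_k$. The normalization is harmless, since $\langle y_k|y_k\rangle\to1/2$. By Lemma~\ref{lem:packets}(a) and Eq.~\eqref{eq:prop}, the matrix $\Tr(P_{S_j}\Lambda^T\rho_k)$ differs negligibly from the $M\times M$ identity.

The map $(\alpha_k)\mapsto\sum_k\alpha_k\rho_k$, from $\mathbb C^M$ with the $1$-norm to $\mathcal X$, has norm at most $e^{2\pi+1}$. The map $\sigma\mapsto(\Tr P_{S_j}\sigma)_j$ in the other direction is a contraction, because $\sum_jP_{S_j}\le1$.

Take $c_*=e^{-2\pi-1}/2$. If $\|\Lambda^T-F\|\le c_*$, the matrix $\Tr(P_{S_j}F\rho_k)$ is within $1/2+o(1)$ of the identity. It is then invertible, so $\rank F\ge M$.

\begin{thebibliography}{99}
\bibitem{larkin} A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP \textbf{28}, 1200 (1969).
\bibitem{mss} J. Maldacena, S. H. Shenker, and D. Stanford, J. High Energy Phys. 08 (2016) 106.
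\bibitem{garciamata} I. Garc\'ia-Mata, M. Saraceno, R. A. Jalabert, A. J. Roncaglia, and D. A. Wisniacki, Phys. Rev. Lett. \textbf{121}, 210601 (2018).
\bibitem{brucks} N. G\'omez Brucks, I. Garc\'ia-Mata, and D. A. Wisniacki, Higher order OTOCs in chaotic quantum maps: Ruelle-Pollicott resonances and asymptotic freeness, arXiv:2610.34615.
\bibitem{bcr23} P. D. Bergamasco, G. G. Carlo, and A. M. F. Rivas, Phys. Rev. E \textbf{108}, 024208 (2023).
\bibitem{bcr25} P. D. Bergamasco, G. G. Carlo, and A. M. F. Rivas, Spectral truncation of out-of-time-ordered correlators in dissipative system, arXiv:2503.03680.
\bibitem{mori} T. Mori and T. Shirai, Phys. Rev. Lett. \textbf{125}, 230604 (2020).
\bibitem{corps} \'A. L. Corps and A. Rela\~no, Lindbladian quantum chaos beyond classical strange attractors, arXiv:2609.18464.
\bibitem{nsz} S. Nonnenmacher, J. Sj\"ostrand, and M. Zworski, Fractal Weyl law for open quantum chaotic maps, arXiv:1105.3128.
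\bibitem{ermann} L. Ermann and D. L. Shepelyansky, Ulam method and fractal Weyl law for Perron-Frobenius operators, arXiv:0912.5083.
\bibitem{crs} G. G. Carlo, A. M. F. Rivas, and M. E. Spina, Spectral behavior of contractive noise, arXiv:1109.6623.
\bibitem{src} M. E. Spina, A. M. F. Rivas, and G. G. Carlo, Weyl law for contractive maps, arXiv:1303.3462.
\bibitem{hrr} F. Hern\'andez, D. Ranard, and C. J. Riedel, Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians, arXiv:2307.05326.
\bibitem{gz} J. Galkowski, Z. Huang, and M. Zworski, Classical-quantum correspondence in Lindblad evolution, arXiv:2403.09345.
\bibitem{llr} H.-E. Li, L. Lin, and M. Ragone, Quantum Markov state models for metastable dynamics, arXiv:2609.40214.
\bibitem{dittrich} T. Dittrich and R. Graham, Ann. Phys. (N.Y.) \textbf{200}, 363 (1990).
\bibitem{douady} A. Douady and J. Oesterl\'e, C. R. Acad. Sci. Paris A \textbf{290}, 1135 (1980).
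\bibitem{dgm} I. Daubechies, A. Grossmann, and Y. Meyer, J. Math. Phys. \textbf{27}, 1271 (1986).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{dhhk} M. Demuth, F. Hanauska, M. Hansmann, and G. Katriel, Estimating the number of eigenvalues of linear operators on Banach spaces, arXiv:1409.8569.
\bibitem{tang} S.-H. Tang and M. Zworski, Commun. Pure Appl. Math. \textbf{53}, 1305 (2000).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~IV, Sec.~6.
\bibitem{levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980), Chap.~I, Theorem~11.
\end{thebibliography}

\end{document}
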